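\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proof}{\noindent{\sc Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tra}[1]{\langle #1\rangle}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\rd}[1]{\mathsf{get}(#1)}
\newcommand{\wrt}[2]{\mathsf{set}(#1,#2)}
\newcommand{\Reg}[2]{\mathsf{Reg}_{#1}#2}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Beh}{\mathbf{B}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\hole}{[~]}
\newcommand{\Int}[2]{\mathcal{I}_{#1}^{#2}}

\begin{document}

\title{Stratified regions without saturated stores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

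\begin{abstract}
Boudol and Amadio showed that ordering the regions of a type and effect system
makes multi-threaded programs with higher-order store terminate. We give a short
proof of Amadio's theorem. It is Tait's argument for the simply typed
$\lambda$-calculus with two more closure rules, one for reading and one for
writing. The interpretation of a type mentions no store, and the proof needs no
subject reduction, no Kripke worlds, and no translation into another calculus.
The same argument gives the soundness of Amadio's own interpretation and covers
thread generation and synchronous computation.\\
\noindent{\bf Keywords} Types and effects. Stratification. Termination. Reducibility.
\end{abstract}

\section{Introduction}

A simply typed program can diverge by storing a function that fetches and calls
itself. A type and effect system \cite{LG88} can see this cycle, since the type of
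the function names the region where it is stored. Boudol \cite{Boudol07} proved
that termination is restored if regions are ordered and the type of each region
mentions earlier regions only. Amadio \cite{Amadio09} proved this for a calculus
with arbitrary interleaving of threads, which abstracts references, channels, and
signals. His result is the subject of this paper.

The known proofs are of two kinds. Those of the first kind use reducibility.
Boudol and Amadio test a term by running it against a store. In \cite{Amadio09}
this is a \emph{saturated} store, containing every reducible value, and it is
built one region at a time. A type thus receives a meaning for each initial
segment of the regions and each extension of that segment. These meanings must be
shown to agree, which takes a subject reduction theorem that also delimits the
accesses to the store. Hamdaoui and Valiron \cite{HV21} avoid infinite stores, in
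a calculus of explicit substitutions, by letting a term exchange substitutions
with an opponent. Proofs of the second kind go through a functional calculus.
Tranquilli \cite{Tranquilli10} translates a sequential language by means of state
monads. Demangeon, Hirschkoff, and Sangiorgi \cite{DHS10,DHS11} combine a pruning
translation with a measure on the imperative steps. These proofs need a
translation, its typing and simulation properties, and a normalisation theorem
for the target.

We leave the store out of the interpretation. A term is reducible with effect $e$
if it reaches a reducible value, accesses only regions in $e$, and writes only
reducible values, \emph{whichever reducible values its reads return}. This is an
inductive definition with three rules. It refers only to the regions named in the
type and the effect, so each type has a single meaning and there is no agreement
to prove. It also makes no assumption on who supplies the values read, so it
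applies unchanged when other threads are running. The whole termination proof
consists of one definition, three properties with proofs of a few lines, and one
induction on typing. Its only syntactic ingredient is that a term has at most one
redex in evaluation position.

The ingredients have precedents. The method is Tait's \cite{Tait67}, and using
stratification to make the interpretation well founded is Boudol's idea. Letting a
read return any reducible value is what Amadio's saturated store achieves. Viewing
the other threads as an environment is close to \cite{HV21} and to
rely/guarantee reasoning \cite{Jones83}. The form of our definition comes from
algebraic effects, where a computation is a tree of operation calls \cite{PP01}.
Predicates that constrain an operation call and its continuation are used for
effect handlers \cite{KLO13,BPPS18,Kuchta22}, and predicates closed under
operations and anti-reduction appear in \cite{BN26}. Our contribution is to
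observe that a predicate of this form replaces all the reasoning about stores in
the termination proof for stratified regions.

Sections \ref{calculus} and \ref{types} recall the calculus and the stratified
system. Section \ref{termination} proves termination. Section \ref{original}
derives the soundness theorem of \cite{Amadio09} as it is stated there, and
section \ref{extensions} treats the two extensions of that paper. Appendix
\ref{proofs} proves the two routine syntactic facts that we use.

\section{The calculus with regions}\label{calculus}

\subsection{Syntax}

Let $x,y$ range over variables and $r$ over regions. Terms, values, evaluation
contexts, and redexes are given by:
\[
\begin{array}{lcl}
M &::=& x \mid r \mid * \mid \lambda x.M \mid MM \mid \rd{M} \mid \wrt{M}{M}\\
V &::=& r \mid * \mid \lambda x.M\\
E &::=& \hole \mid EM \mid VE \mid \rd{E} \mid \wrt{E}{M} \mid \wrt{V}{E}\\
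\Delta &::=& (\lambda x.M)V \mid \rd{r} \mid \wrt{r}{V}.
\end{array}
\]
A \emph{store} $S$ assigns to each region $r$ a set $S(r)$ of values, which may be
empty or infinite. A \emph{program} $M_1,\ldots,M_n,S$ is a finite multiset of
terms, called \emph{threads}, together with a store.

\subsection{Reduction}

In one step of a program, any one thread moves by one of the following rules, and
the other threads are unchanged:
\[
\begin{array}{lcll}
E[(\lambda x.M)V],\ S &\to& E[[V/x]M],\ S\\
E[\rd{r}],\ S &\to& E[V],\ S & \mbox{if } V\in S(r)\\
E[\wrt{r}{V}],\ S &\to& E[*],\ S' & \mbox{where $S'$ is $S$ with $V$ added to $S(r)$.}
\end{array}
\]
A program \emph{terminates} if it has no infinite reduction sequence. The next
fact does not involve types; see appendix \ref{proofs}.

\begin{proposition}[unique decomposition]\label{unique}
No value has the form $E[\Delta]$, and any term has this form in at most one way.
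\end{proposition}

\section{Stratified types and effects}\label{types}

An \emph{effect} $e$ is a finite set of regions. Types are given by
\[
A ::= \Unit \mid \Reg{r}{A} \mid A\arr{e}A .
\]
A \emph{region context} is a list $R=r_1:A_1,\ldots,r_n:A_n$ with distinct
regions, and we put $R(r_i)=A_i$. A type or effect is \emph{well formed} over $R$
if its regions belong to $\dom(R)$ and each subexpression $\Reg{r}{B}$ has
$B=R(r)$. The context $R$ is \emph{stratified} if each $A_i$ is well formed over
$r_1:A_1,\ldots,r_{i-1}:A_{i-1}$. This spells out the inductive formation rules of
\cite[section 4]{Amadio09}. Region contexts are assumed stratified from now on.

Subtyping on well-formed types is generated by
\[
\frac{}{A\leq A}
\qquad\qquad
\frac{A'\leq A\qquad B\leq B'\qquad e\subseteq e'}{(A\arr{e}B)\leq(A'\arr{e'}B')}\ .
\]
Let $\Gamma$ assign types to finitely many variables. The typing rules are:
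\begin{gather*}
\frac{x:A\in\Gamma}{R;\Gamma\vdash x:(A,\emptyset)}
\qquad
\frac{r:A\in R}{R;\Gamma\vdash r:(\Reg{r}{A},\emptyset)}
\qquad
\frac{}{R;\Gamma\vdash *:(\Unit,\emptyset)}
\\[1.5ex]
\frac{R;\Gamma,x:A\vdash M:(B,e)}{R;\Gamma\vdash\lambda x.M:(A\arr{e}B,\emptyset)}
\qquad
\frac{R;\Gamma\vdash M:(A\arr{e_2}B,e_1)\qquad R;\Gamma\vdash N:(A,e_3)}
     {R;\Gamma\vdash MN:(B,e_1\cup e_2\cup e_3)}
\\[1.5ex]
\frac{R;\Gamma\vdash M:(\Reg{r}{A},e_1)}{R;\Gamma\vdash\rd{M}:(A,e_1\cup\{r\})}
\qquad
\frac{R;\Gamma\vdash M:(\Reg{r}{A},e_1)\qquad R;\Gamma\vdash N:(A,e_2)}
     {R;\Gamma\vdash\wrt{M}{N}:(\Unit,e_1\cup e_2\cup\{r\})}
\\[1.5ex]
\frac{R;\Gamma\vdash M:(A,e)\qquad A\leq A'\qquad e\subseteq e'}{R;\Gamma\vdash M:(A',e')}\ .
\end{gather*}
All types and effects in a derivation must be well formed over $R$. (In
\cite{Amadio09} this is checked at the axioms and at subtyping, and the other
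rules preserve it.) In particular, $A=R(r)$ in the rules for $\mathsf{get}$ and
$\mathsf{set}$.

A program $M_1,\ldots,M_n,S$ is \emph{typable} over $R$ if each thread has a
typing $R;\emptyset\vdash M_i:(B_i,e_i)$, and $V\in S(r)$ implies $r\in\dom(R)$
and $R;\emptyset\vdash V:(R(r),\emptyset)$.

\section{Termination}\label{termination}

Fix $R=r_1:A_1,\ldots,r_n:A_n$. In this section all types and effects are well
formed over $R$.

\subsection{Interpretation}

We define a set $\sem{A}$ of closed values and a set $\sem{A,e}$ of closed terms.
Their members are not required to be typable.

\begin{definition}[interpretation]\label{interp}
A set $X$ of closed terms is \emph{$e$-closed} if it satisfies the following three
rules, for all closed $E$, $V$, $\lambda x.M$, and all $r\in e$:
\[
\begin{array}{ll}
(\beta) & \mbox{if } E[[V/x]M]\in X, \mbox{ then } E[(\lambda x.M)V]\in X;\\[.5ex]
(\mathsf{get}) & \mbox{if } E[U]\in X \mbox{ for every } U\in\sem{R(r)},
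                 \mbox{ then } E[\rd{r}]\in X;\\[.5ex]
(\mathsf{set}) & \mbox{if } V\in\sem{R(r)} \mbox{ and } E[*]\in X,
                 \mbox{ then } E[\wrt{r}{V}]\in X.
\end{array}
\]
The set $\sem{A,e}$ is the least $e$-closed set containing $\sem{A}$, where
\begin{gather*}
\sem{\Unit}=\{*\},\qquad\qquad \sem{\Reg{r}{A}}=\{r\},\\
\sem{A\arr{e}B}=\{\,\lambda x.M \mbox{ closed} \mid
   [V/x]M\in\sem{B,e}\mbox{ for every }V\in\sem{A}\,\}.
\end{gather*}
\end{definition}

To see that this is well founded, let the \emph{level} of a type be the largest
$i$ such that $r_i$ occurs in it, or $0$ if there is none. The set
$\sem{A\arr{e}B}$ is defined from $\sem{A}$, $\sem{B}$, and the sets $\sem{R(r)}$
with $r\in e$. The types $A$ and $B$ are shorter than $A\arr{e}B$ and have no
greater level. The types $R(r)$ have smaller level, by stratification. So the
definition is a lexicographic induction on level and size.

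As with any inductive definition, $\sem{A,e}$ is generated in stages indexed by
ordinals. The \emph{rank} of a member is the first stage at which it appears. A
member outside $\sem{A}$ is the conclusion of a rule whose premises are members of
smaller rank.

\subsection{Properties of the interpretation}

Note that an $e'$-closed set is $e$-closed whenever $e\subseteq e'$. Call a store
$S$ \emph{good} if $S(r)\subseteq\sem{R(r)}$ for $r\in\dom(R)$ and $S(r)$ is empty
for all other $r$.

\begin{proposition}[properties of the interpretation]\label{props}
\mbox{}
\begin{description}
\item[Sequencing] Let $X$ be $e$-closed, and let $E$ be a closed evaluation
context with $E[V]\in X$ for every $V\in\sem{A}$. Then $E[M]\in X$ for every
$M\in\sem{A,e}$.
\item[Subtyping] If $A\leq A'$ and $e\subseteq e'$, then
$\sem{A}\subseteq\sem{A'}$ and $\sem{A,e}\subseteq\sem{A',e'}$.
\item[Descent] Let $M\in\sem{A,e}$. If $M$ is a value, then $M\in\sem{A}$. If $S$
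is good and $M,S\to M',S'$, then $M'$ is a member of $\sem{A,e}$ of smaller rank
than $M$, and $S'$ is good and agrees with $S$ outside $e$.
\end{description}
\end{proposition}

\Proof
{\bf Sequencing.} The set of closed $M$ with $E[M]\in X$ contains $\sem{A}$. It is
$e$-closed, because $E[E'\hole]$ is an evaluation context whenever $E'$ is. So it
contains $\sem{A,e}$.

\smallskip\noindent
{\bf Subtyping.} The first inclusion implies the second, since $\sem{A',e'}$ is
then an $e$-closed set containing $\sem{A}$. We prove the first by induction on
the derivation of $A\leq A'$. Reflexivity is trivial. For the arrow rule, let
$\lambda x.M\in\sem{B\arr{d}C}$, with $B'\leq B$, $C\leq C'$, and $d\subseteq d'$.
If $V\in\sem{B'}$, then $V\in\sem{B}$, so
$[V/x]M\in\sem{C,d}\subseteq\sem{C',d'}$.

\smallskip\noindent
{\bf Descent.} Each rule concludes with a term $E[\Delta]$, which is not a value.
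This proves the first claim. If $M$ moves, it is not a value, so it is the
conclusion of a rule with premises of smaller rank. By proposition \ref{unique},
that rule concerns the redex being contracted. For $(\beta)$, the premise is $M'$.
For $(\mathsf{get})$, the value read lies in $S(r)\subseteq\sem{R(r)}$, so $M'$ is
one of the premises. For $(\mathsf{set})$, the premise is $M'$, and the rule
guarantees that $r\in e$ and that the value written lies in $\sem{R(r)}$. \qed

\subsection{Soundness}

Write $\sigma\in\sem{\Gamma}$ if the substitution $\sigma$ maps each $x:A$ of
$\Gamma$ to a member of $\sem{A}$.

\begin{theorem}[soundness]\label{sound}
If $R;\Gamma\vdash M:(C,e)$ and $\sigma\in\sem{\Gamma}$, then
$\sigma M\in\sem{C,e}$.
\end{theorem}

\Proof By induction on the typing derivation, with the notation of the rules in
section \ref{types}. Let $X$ be the interpretation of the type and effect in the
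conclusion of the last rule. In the cases of application, read, and write, the
effects of the premises are contained in that of the conclusion, so sequencing
applies to $X$.
\begin{description}
\item[Axioms] The values $\sigma x$, $r$, and $*$ lie in the interpretations of
their types, hence in $X$.

\item[Subsumption] Apply proposition \ref{props}(subtyping).

\item[Abstraction] For $V\in\sem{A}$, the induction hypothesis for $\sigma$
extended by $x\mapsto V$ gives $[V/x]\sigma M\in\sem{B,e}$. Hence
$\lambda x.\sigma M\in\sem{A\arr{e}B}\subseteq X$.

\item[Application] Let $F=\lambda x.M'\in\sem{A\arr{e_2}B}$. For $V\in\sem{A}$ we
have $[V/x]M'\in\sem{B,e_2}\subseteq X$, so $FV\in X$ by $(\beta)$. Since
$\sigma N\in\sem{A,e_3}$, sequencing with $F\hole$ gives $F(\sigma N)\in X$. This
holds for every $F$, and $\sigma M\in\sem{A\arr{e_2}B,e_1}$. So sequencing with
$\hole(\sigma N)$ gives $(\sigma M)(\sigma N)\in X$.

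\item[Read] Since $\sem{R(r)}=\sem{A}\subseteq X$, rule $(\mathsf{get})$ gives
$\rd{r}\in X$. Since $\sigma M\in\sem{\Reg{r}{A},e_1}$, sequencing with
$\rd{\hole}$ gives $\rd{\sigma M}\in X$.

\item[Write] Since $*\in X$, rule $(\mathsf{set})$ gives $\wrt{r}{V}\in X$ for
every $V\in\sem{A}=\sem{R(r)}$. Sequencing with $\wrt{r}{\hole}$ gives
$\wrt{r}{\sigma N}\in X$. Sequencing with $\wrt{\hole}{\sigma N}$ then gives
$\wrt{\sigma M}{\sigma N}\in X$. \qed
\end{description}

\begin{corollary}[termination]\label{term}
Every typable program $M_1,\ldots,M_m,S$ terminates.
\end{corollary}

\Proof By theorem \ref{sound}, each thread lies in some $\sem{B_i,e_i}$, and each
$V\in S(r)$ lies in $\sem{R(r),\emptyset}$, hence in $\sem{R(r)}$. So $S$ is good.
By descent, each step keeps the store good and lowers the rank of the thread that
moves. The other ranks do not change, as ranks do not depend on the store. Hence
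each of the $m$ threads moves finitely often. \qed

This completes the proof of termination. It assumes nothing about the scheduler.
It also applies as it stands if values may be removed from the store, as when a
reference is overwritten, a message is consumed, or a signal is reset, because
removing values keeps a store good.

\begin{remark}
Let $R=r:\Unit\arr{\emptyset}\Unit$ and
$V=\lambda y.(\lambda f.*)(\lambda x.\rd{r}x)$, a variant of an example in
\cite{Amadio09}. The value $V$ may be stored in $r$, although it is not typable
over the regions preceding $r$. Such values are the reason why \cite{Amadio09}
quantifies over extensions of the region context. Here they need no special care:
one use of $(\beta)$ shows that $V\in\sem{\Unit\arr{\emptyset}\Unit}$.
\end{remark}

\section{Soundness of the saturated-store interpretation}\label{original}

Corollary \ref{term} contains corollary 10(2) of \cite{Amadio09}. Theorem 9 and
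corollary 10(1) of that paper are statements about its own interpretation. We
derive them here; they are not needed for termination.

Write $R'\geq R$ if $R$ is an initial segment of $R'$. For $R'\geq R$ and $(A,e)$
well formed over $R$, Amadio defines a store $S_R^{R'}$ and a set of terms
$\Int{R}{R'}(A,e)$, in our notation, as follows. The store is empty outside
$\dom(R)$. If $R=R_1,r:B,R_2$, then $S_R^{R'}(r)$ is the set of values in
$\Int{R_1}{R'}(B,\emptyset)$. A term $M$ belongs to $\Int{R}{R'}(A,e)$ if
\begin{enumerate}
\item[(1)] $R';\emptyset\vdash M:(A,e)$,
\end{enumerate}
and for every $R''\geq R'$, with $S=S_R^{R''}$:
\begin{enumerate}
\item[(2)] the program $M,S$ terminates;
\item[(3)] each of its normal forms $M',S'$ has $S'=S$. Moreover, $M'=*$ if
$A=\Unit$, and $M'=r$ if $A=\Reg{r}{B}$. If $A=B\arr{d}C$, then $M'$ is an
abstraction, and $M'V\in\Int{R}{R'''}(C,d)$ for all $R'''\geq R''$ and all values
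$V\in\Int{R}{R'''}(B,\emptyset)$.
\end{enumerate}
Condition (1) asks for typability, so we now need the following routine fact,
proved in appendix \ref{proofs}.

\begin{proposition}[weakening and substitution]\label{subst}
Suppose $R;\Gamma\vdash M:(B,e)$.
\begin{description}
\item[Weakening] If $R'\geq R$ and $\Gamma'\supseteq\Gamma$ is well formed over
$R'$, then $R';\Gamma'\vdash M:(B,e)$.
\item[Substitution] If $\Gamma=\Gamma_0,x:A$ and
$R;\emptyset\vdash V:(A,\emptyset)$, then $R;\Gamma_0\vdash[V/x]M:(B,e)$.
\end{description}
\end{proposition}

The \emph{typed interpretation} over $R$ is definition \ref{interp} with one
change: members of $\sem{A\arr{e}B}$ must also satisfy
$R;\emptyset\vdash\lambda x.M:(A\arr{e}B,\emptyset)$.

\begin{proposition}[typed interpretation]\label{typed}
Proposition \ref{props} and theorem \ref{sound} hold for the typed interpretation.
There, $\sem{A}=\{V\mid R;\emptyset\vdash V:(A,\emptyset)\}$, and this set is not
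empty.
\end{proposition}

\Proof Every member of $\sem{A}$ now has type $(A,\emptyset)$. The proofs in
section \ref{termination} establish membership in the interpretation of an arrow
type at two places only. One is the arrow case of subtyping, where the new
condition follows by subsumption. The other is the abstraction case of soundness,
where it follows by substitution. So both results hold. By soundness and descent,
every closed value of type $(A,\emptyset)$ lies in $\sem{A}$. Such a value exists:
take $*$, or $r$, or, at an arrow type, $\lambda x.V$ with $V$ a closed value of
the result type. \qed

\begin{theorem}[Amadio's soundness theorem]\label{amadio}
Let $R'\geq R$ and let $(A,e)$ be well formed over $R$.
\begin{enumerate}
\item[(a)] $M\in\Int{R}{R'}(A,e)$ if and only if $R';\emptyset\vdash M:(A,e)$.
\item[(b)] If $R;x_1:B_1,\ldots,x_k:B_k\vdash M:(A,e)$ and
$V_i\in\Int{R}{R'}(B_i,\emptyset)$ for each $i$, then
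$[V_1/x_1,\ldots,V_k/x_k]M\in\Int{R}{R'}(A,e)$.
\end{enumerate}
\end{theorem}

\Proof Part (b) follows from (a) and proposition \ref{subst}. In (a), ``only if''
is condition (1). We prove ``if'', for all $R'$ and $e$, by induction on the
length of $R$ and then on the size of $A$.

Let $R''\geq R'$ and $S=S_R^{R''}$, and use the typed interpretation over $R''$.
By weakening and soundness, $M\in\sem{A,e}$. By the induction hypothesis and
proposition \ref{typed}, $S(r)=\sem{R(r)}\neq\emptyset$ for each $r\in\dom(R)$.
Thus $S$ is good, and descent gives (2). Descent also shows that the store never
changes, since a step can only add a member of $\sem{R(r)}$ to a region
$r\in e\subseteq\dom(R)$.

Let $M',S$ be a normal form, so that $M'\in\sem{A,e}$. The conclusion of any of
the three rules can move in $S$, because $S(r)\neq\emptyset$ for $r\in e$. Hence
$M'\in\sem{A}$, and $M'$ has the shape required by (3). Finally, let
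$A=B\arr{d}C$, $R'''\geq R''$, and $V\in\Int{R}{R'''}(B,\emptyset)$. Over $R'''$,
the value $M'$ has type $(A,\emptyset)$ by weakening, and $V$ has type
$(B,\emptyset)$ by (1). So $M'V$ has type $(C,d)$, and the induction hypothesis
for $C$ gives $M'V\in\Int{R}{R'''}(C,d)$. \qed

\section{Extensions}\label{extensions}

We return to the untyped interpretation of definition \ref{interp} and prove
termination for the two extensions considered in \cite{Amadio09}.

\subsection{Generating threads}

A multiset $(M_1,\ldots,M_k)$ is now also a term, and a thread of this form counts
as $k$ threads. There is a behaviour type $\Beh$, which may be the type of a term
or the result type of an arrow. Let $\alpha$ range over ordinary types and $\Beh$.
The rules for abstraction, application, and subtyping allow $\alpha$ as a result
type, with $\Beh$ a subtype of itself only. The new rule is
\[
\frac{R;\Gamma\vdash M_i:(\alpha_i,e_i)\qquad i=1,\ldots,k\qquad k\geq 1}
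     {R;\Gamma\vdash(M_1,\ldots,M_k):(\Beh,e_1\cup\cdots\cup e_k)}\ .
\]

\begin{proposition}[termination with thread generation]\label{spawn}
Typable programs of this language terminate.
\end{proposition}

\Proof Let $\sem{\Beh,e}$ be the least $e$-closed set that contains all closed
values and contains $(M_1,\ldots,M_k)$ whenever it contains each $M_i$. Interpret
$A\arr{e}\Beh$ by the same clause as the other arrows. By minimality,
$\sem{\alpha,e}\subseteq\sem{\Beh,e'}$ whenever $e\subseteq e'$. This gives the new
case of subtyping and the soundness of the new rule. The other cases of theorem
\ref{sound} are unchanged, since sequencing allows any $e$-closed set $X$.

Hence the store of a typable program is good, and its threads lie in
$\sem{\Beh,\dom(R)}$. Descent holds in this set, by the same proof, for a move of
a single thread. A multiset with $k\geq 2$ is neither a value nor of the form
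$E[\Delta]$, so it enters the set by the new clause, and its components are
members of smaller rank. Thus each step replaces one element of the finite
multiset of ranks by finitely many smaller ordinals. There is no infinite sequence
of such replacements \cite{DM79}. \qed

\subsection{Synchronous computation}

The second extension adds terms $M\triangleright N$, where $N$ is run in the next
instant if $M$ cannot move in the current one. Such a term has type $(A,e)$ if $M$
has type $(A,e)$ and $N$ has type $(A,e')$ for some $e'$. Evaluation contexts now
include $E\triangleright N$. Within an instant, the three reduction rules apply
with $E$ replaced on the right by $\mathit{red}(E)$, which is $E$ with all the
pending branches ${}\triangleright N$ above the hole deleted.

\begin{proposition}[termination within an instant]
A typable program of this language, with or without thread generation, has no
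infinite reduction sequence within an instant.
\end{proposition}

\Proof We use the erasure of \cite{Amadio09}. Put
$\tra{M\triangleright N}=\tra{M}$, and let $\tra{\cdot}$ commute with the other
constructs and act pointwise on stores. Erasure preserves typing, by dropping the
second premise of each use of the new rule. It commutes with substitution, and it
maps values to values and evaluation contexts to evaluation contexts, with
$\tra{\mathit{red}(E)}=\tra{E}$. So each step of a program gives a step of its
erasure, which terminates by proposition \ref{spawn}. \qed

\section{Conclusion}

With no regions, section \ref{termination} is the usual reducibility proof for the
simply typed call-by-value $\lambda$-calculus. Regions add two closure rules and
the two corresponding cases of the induction. Stratification is used once, to show
that the sets $\sem{A}$ exist. The store appears only in the descent property and
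its corollary, and concurrency only in the remark that finitely many threads each
move finitely often.

\appendix

\section{Syntactic proofs}\label{proofs}

\subsection{Proof of proposition \ref{unique} (unique decomposition)}

A term $E[\Delta]$ is an application, a $\mathsf{get}$, or a $\mathsf{set}$, so it
is not a value. For uniqueness, use induction on $M=E[\Delta]$. If all immediate
subterms of $M$ are values, none of them can contain the hole, so $E=\hole$.
Otherwise $M$ is not a redex. The hole then lies in an immediate subterm that is
not a value and has only values to its left. There is only one such subterm, and
the induction hypothesis applies to it. \qed

\subsection{Proof of proposition \ref{subst} (weakening and substitution)}

For weakening, rename the bound variables away from $\Gamma'$. Throughout the
derivation, replace $R$ by $R'$ and add the declarations of
$\Gamma'\setminus\Gamma$ to each context. Well-formedness and subtyping persist,
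so the result is a derivation.

For substitution, delete $x:A$ from each context of the derivation and substitute
$V$ for $x$ in each term. Every rule instance remains valid except the axioms for
$x$. Replace each of these by the derivation of
$R;\emptyset\vdash V:(A,\emptyset)$, weakened to the context at that point. \qed

\end{document}
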